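# Elliptic complexes of first-order wedge operators on stratified spaces: ideal boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an $L^2$ theory for first-order elliptic complexes on compact stratified spaces of arbitrary depth. Assuming that the indicial cohomology has locally constant multiplicity, we prove that the absolute complex satisfies an estimate excluding concentration at the singular set if and only if its normal complexes are exact. The estimate gives the Hodge theorem, discreteness of the spectrum, and Weyl's law. When it holds, the minimal and maximal domains in a given degree agree exactly when the indicial cohomology of that degree vanishes in the open critical strip. The indicial roots may vary along the strata and may lie on the boundary of the strip. We also treat intermediate boundary conditions, and we exhibit an elliptic complex on a compact manifold with smooth boundary that has no Fredholm ideal boundary condition.

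## 1. Introduction

Near a singular point, a compact smoothly stratified space $X$ is the product of a ball in $\mathbb R^b$ and a cone over a compact stratified space $Z$ of smaller depth. Write $y$ for the coordinates on the ball and $x$ for the radial variable. Let $X^\circ$ be the regular part, $n$ its dimension, and $\rho$ the distance to the singular set in an iterated conic metric. Our subject is a $w$-elliptic complex
$$
0\to C_c^\infty(X^\circ;E^0)\xrightarrow{A_0}C_c^\infty(X^\circ;E^1)\to\cdots\xrightarrow{A_{m-1}}C_c^\infty(X^\circ;E^m)\to0 \tag{1.1}
$$
of first-order wedge operators; precise definitions are in Section 2. Any power weights are allowed in $L^2$. We absorb them into the operators, so that locally the Hilbert space is $L^2(dy\,dx/x;L^2(Z))$ and $A=\bigoplus A_q$ has the form
$$
A=\Lambda(x,y)\partial_x+\sum_j a_j(x,y)\partial_{y_j}+x^{-1}P(x,y). \tag{1.2}
$$
Here $\Lambda$ and $a_j$ are wedge operators of order zero on $Z$, and $P$ is one of order one.

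An *ideal boundary condition*, in the sense of Brüning and Lesch [5], is a choice of closed domains $\mathcal D^q_{\min}\subset\mathcal D^q\subset\mathcal D^q_{\max}$ with $A_q\mathcal D^q\subset\mathcal D^{q+1}$. It determines a self-adjoint operator $D=A+A^*$ and Laplacians $\square_q$, the components of $D^2$. The maximal domains give the *absolute* complex and the minimal domains the *relative* complex.

For isolated conical singularities, Krainer and Mendoza [11] identified $\mathcal D^q_{\max}/\mathcal D^q_{\min}$ with a finite sum of indicial cohomology spaces. In that case every ideal boundary condition is Fredholm. They presented their work as a step toward a theory of elliptic complexes on spaces with more general singularities, which is the problem considered here.

Freezing the coefficients of (1.2) at a point $p$ of a singular stratum gives a *model* $A_p$. The limits of these models at deeper strata are also counted as models. Each model has a cone complex and a family of *normal complexes*,
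$$
A_p^\wedge=\Lambda(p)\partial_x+x^{-1}P(p),\qquad A_p(\eta)=A_p^\wedge+i\sum_j\eta_ja_j(p),\quad \eta\in\mathbb R^b\setminus0,
$$
acting in $L^2((0,\infty),dx/x;L^2(Z))$. Let $\mathcal S^q_z$ consist of the finite sums $x^z\sum_k v_k\log^kx$ with $v_k$ in the maximal domain of $P(p)$ in degree $q$. The *indicial cohomology* $\mathcal H^q_z(p)$ is the middle cohomology of
$$
\mathcal S^{q-1}_{z+1}\xrightarrow{A_p^\wedge}\mathcal S^q_z\xrightarrow{A_p^\wedge}\mathcal S^{q+1}_{z-1}. \tag{1.3}
$$

**Definition 1.4.** Put
$$
\nu_\varepsilon(p)=\sum_q\ \sum_{-\varepsilon<\operatorname{Re}z<1+\varepsilon}\dim\mathcal H^q_z(p).
$$
The complex has *constant multiplicity* if, for every $p_0$, the function $\nu_\varepsilon$ is constant near $p_0$ for $\varepsilon=0$ and for each sufficiently small $\varepsilon>0$.

Thus indicial roots may move, collide, carry logarithms, and lie on the lines $\operatorname{Re}z=0,1$. For a single operator on a manifold with an edge, the condition follows from the usual assumption that these two lines are free of roots.

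**Theorem 1.5.** *Let (1.1) be $w$-elliptic and of constant multiplicity. The following are equivalent.*

1. *Every normal complex $A_p(\eta)$, $\eta\ne0$, is exact on its maximal domain.*
2. *For every $\delta>0$ there is $\tau>0$ such that the absolute complex satisfies*
$$
\|u\|_{L^2(\rho<\tau/\lambda)}\le\delta\big(\|u\|+\lambda^{-1}\|Du\|\big),\qquad u\in\operatorname{Dom}D,\quad\lambda\ge1. \tag{1.6}
$$

*If they hold, then $D$ has compact resolvent. In particular the cohomology is finite-dimensional and $L^2=\ker D\oplus\operatorname{rg}A\oplus\operatorname{rg}A^*$. The number $N_q(\lambda)$ of eigenvalues of $\square_q$ in $[0,\lambda^2]$ satisfies*
$$
\lim_{\lambda\to\infty}\lambda^{-n}N_q(\lambda)=(2\pi)^{-n}\int_{T^*X^\circ}\#\{\text{eigenvalues of }\sigma(\square_q)\text{ in }[0,1]\}. \tag{1.7}
$$

Passing to adjoints gives the corresponding theorem for the relative complex. Condition (1) is automatic when each model is the tensor product of a constant-coefficient elliptic complex in $y$ and a complex on the cone, since a contraction of the symbol complex in $y$ then contracts $A_p(\eta)$. This applies to the de Rham complex, and to Dolbeault complexes whose models split holomorphically along complex strata. No Witt condition or rescaling of the links is involved.

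The next theorem decides when the $L^2$ Stokes theorem holds.

**Theorem 1.8.** *Under the equivalent conditions of Theorem 1.5, $\mathcal D^q_{\min}=\mathcal D^q_{\max}$ if and only if $\mathcal H^q_z(p)=0$ for all $p$ and all $z$ with $0<\operatorname{Re}z<1$.*

In general, the spaces $\bigoplus_{0<\operatorname{Re}z<1}\mathcal H^q_z(p)$ form vector bundles $\mathcal E^q$, and elements of the maximal domain have distributional traces in them. One can require the traces to lie in prescribed subbundles, stratum by stratum, starting with the least singular strata. We call such an ideal boundary condition *elliptic* if its indicial cohomology has constant multiplicity and its normal complexes are exact; see Definition 5.1.

**Theorem 1.9.** *Every elliptic ideal boundary condition satisfies (1.6), has compact resolvent, and obeys (1.7). In an elliptic family on $X$, the resolvent of $D$ depends smoothly on the parameter in the operator norm.*

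A single elliptic operator on a compact manifold with smooth boundary always has a Fredholm extension. For complexes even this fails, so some hypothesis beyond $w$-ellipticity is unavoidable.

**Theorem 1.10.** *There is a compact complex surface with smooth boundary, and a holomorphic line bundle on it, whose Dolbeault complex has infinite-dimensional cohomology in degree one for every ideal boundary condition.*

The main difficulty in the positive results is that the operators $A_q$ are not individually elliptic. The difference between $A$ and a model is therefore not relatively bounded, and their domains cannot be identified. We compare their *graphs* instead. By induction on the depth, we show that the graphs depend smoothly on parameters, uniformly in $\lambda$, and that (1.6) holds.

Section 3 carries this information from the link to the cone. Section 4 transfers sections from the models to the actual complex and constructs the trace. Section 5 closes the induction. Theorems 1.5, 1.8 and 1.9 are deduced in Section 6, and Theorem 1.10 is proved in Section 7. We do not treat jumping multiplicities. Subelliptic problems such as the $\bar\partial$-Neumann problem, for which (1.6) fails, are also outside our scope.

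Hodge theory on stratified spaces began with Cheeger's work on the de Rham complex [6]. For that complex, boundary conditions given by subbundles were developed by Albin, Leichtnam, Mazzeo and Piazza [2], and the spectra of the absolute and relative complexes were studied by Álvarez López and Calaza [3]. Dirac-type operators and complexes in arbitrary depth are treated, under Witt-type assumptions, by Albin and Gell-Redman [1], by Hartmann, Lesch and Vertman [7], and by Jayasinghe [9]. Boundary problems for a single operator at an edge are due to Krainer and Mendoza [10], who allow variable roots, and to Mazzeo and Vertman [12]. Schulze and Tarkhanov [14] and Schulze and Seiler [13] study general complexes at an edge or boundary, in Sobolev spaces and with additional trace and potential operators.

The complex (1.3) and its finite-dimensional reduction come from [11]. Our rescaling is that of Connes' tangent groupoid, and Section 4 adapts Levi's method of freezing coefficients. Proposition 3.5 is analogous to the regular decompositions used for Maxwell's equations [4]. The line bundle in Theorem 1.10 is Hitchin's [8].

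## 2. Preliminaries

A *space of depth $0$* is a closed Riemannian manifold $W=W^\circ$ with a graded Hermitian bundle and a smooth positive density. A *space of depth at most $k$* is a compact metrizable space $W$, with a dense open subset $W^\circ$ carrying the same data, and with finitely many *charts* covering $W\setminus W^\circ$. A chart is an open set identified with
$$
B\times\big(([0,1)\times Z)/(\{0\}\times Z)\big),
$$
where $B$ is a Euclidean ball and $Z$ has depth at most $k-1$. Its regular part is $B\times(0,1)\times Z^\circ$. There the metric is quasi-isometric to $dy^2+dx^2+x^2g_Z$, and a smooth graded bundle map identifies $L^2$ isometrically with $L^2(dy\,dx/x;L^2(Z))$.

Let $\rho_W$ be the minimum of $1$ and the distance to the singular set. On compact subsets of a chart, $\rho_W$ is comparable to $x\rho_Z$. The volume of $W^\circ$ is finite.

Wedge operators are differential operators on $W^\circ$ with smooth coefficients, subject to the following recursive conditions in each chart. An operator of order zero is a smooth function of $(x,y)\in[0,1)\times B$ with values in the Fréchet space of such operators on $Z$. An operator of order one has the form (1.2), with coefficients smooth in the same sense. These classes are closed under formal adjoints, and operators of order zero are bounded. They include the usual wedge operators on smoothly stratified spaces [1].

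For the induction we need *families*
$$
A_t=\sum_j b_j(t,w)\partial_{w_j}+P(t,w),\qquad A_t^2=0,
$$
of degree one on $\Omega_t\times W$. Here $\Omega\subset T\times\mathbb R^d$ is open, $T$ is a product of lines and closed half-lines, and the coefficients are smooth with values in the wedge operators on $W$. The complex (1.1) is a family with $W=X$ and no variables $t,w$.

In a chart of $W$ with link $Z$ we include $w$ among the variables $y$, so that $A_t$ has the form (1.2). For $p=(t,y_0)$ and $h\ge0$ put
$$
A_{p,h}=\Lambda\partial_x+\sum_j a_j\partial_{y_j}+x^{-1}P,\quad\text{with coefficients evaluated at }(t,hx,y_0+hy).
$$
This is a family over $Z$, with parameters $(p,h)$ and Euclidean variables $(x,y)$, $x>0$. We call it the *blow-up*. For $h>0$ it is $hA_t$ in rescaled coordinates, and $A_{p,0}=A_p$ is the model.

Iterating gives finitely many families. Their models are the models referred to in Section 1. A parameter $p$ is *interior* if all the variables $h$ introduced in earlier blow-ups are positive; such parameters are dense. The family is *$w$-elliptic* if it and all its iterated blow-ups have exact symbol sequences on their regular parts. On a smoothly stratified space this is exactness of the wedge symbol sequence.

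Induction on the depth gives the following fact, to which we refer as *interior ellipticity*. Rescale a ball of radius $c\rho$ about a regular point to unit size. In suitable coordinates and frames, $\rho(A_t+A_t^*)$, with $\rho$ evaluated at the center, is then uniformly elliptic with $C^\infty$-bounded coefficients. The bounds are locally uniform in $(t,w)$.

Let $\mathcal R$ be the ring of continuous functions that are smooth on the regular part and have locally bounded differential. A *local ideal boundary condition* is a graded $\mathcal R$-module $\mathcal D_t$ of $L^2$ sections with compact support in $\Omega_t\times W$ such that:

- it contains the test sections on the regular part;
- $A_t\mathcal D_t\subset\mathcal D_t$;
- its elements supported in any fixed compact set form a complete space in the graph norm.

Its annihilator $\mathcal D_t^*$ under the Green pairing $[u,v]=\langle A_tu,v\rangle-\langle u,A_t^*v\rangle$ is such a condition for $A_t^*$, and $\mathcal D_t^{**}=\mathcal D_t$. For $\lambda\ge1$ put
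$$
\Gamma_{t,\lambda}=\{(\lambda u,A_tu):u\in\mathcal D_t\},\qquad \Gamma^*_{t,\lambda}=\{(-A_t^*v,\lambda v):v\in\mathcal D_t^*\}.
$$
These spaces are orthogonal. Multiplication by $\chi\in\mathcal R$ acts on them by $m_\chi$ and $m_\chi^*$, respectively, where
$$
m_\chi(f,g)=(\chi f,\ \chi g+\lambda^{-1}[A_t,\chi]f).
$$

Write $\|u\|_\lambda=\|u\|+\lambda^{-1}\|D_tu\|$. The induction concerns two properties, each required for every $t_0$ and every compact $K\subset\Omega_{t_0}\times W$.

**(S)** For $t$ near $t_0$ and $\lambda\ge1$ there are bounded operators $\Pi_{t,\lambda}$ on $L^2\oplus L^2$ of a fixed compact neighborhood of $K$. They have range in $\Gamma_{t,\lambda}$ and fix its elements supported in $K$. They are smooth in $t$ in the operator norm, and they and their derivatives are bounded independently of $\lambda$.

**(N)** For each $\delta>0$ there are $\tau>0$ and a neighborhood of $t_0$ on which $\|u\|_{L^2(\rho<\tau/\lambda)}\le\delta\|u\|_\lambda$ for all $\lambda\ge1$ and all $u\in\mathcal D_t\cap\mathcal D_t^*$ supported in $K$.

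Both properties are local. For (S), use $\sum\Pi_jm_{\chi_j}$ with a partition of unity $\chi_j$. Both pass to the adjoint. For (S), use $m_\chi^*(1-\Pi^*)$, where $\chi=1$ near $K$ and $\Pi$ is associated with $\operatorname{supp}\chi$. We take $\Pi$ to preserve degrees, and all later constructions then do so as well.

A family of closed subspaces of a Hilbert space is called smooth if its orthogonal projections are smooth in norm.

**Lemma 2.1.**

(a) *Let $S_p,S'_p$ be smooth families of bounded operators whose ranges are orthogonal and add up to the whole space. Then these ranges are smooth.*

(b) *In a family of Hilbert complexes with smooth graphs, $(D+i)^{-1}$ is smooth.*

(c) *In a Hilbert complex, let $u_1\in\operatorname{Dom}A$ and $u_2\in\operatorname{Dom}A^*$. There is $u\in\operatorname{Dom}D$ with $Au=Au_1$, $A^*u=A^*u_2$ and $\|u-u_1\|\le\|u_1-u_2\|$.*

*Proof.* In (a) the first projection is $SS^*(SS^*+S'S'^*)^{-1}$. For (b), observe that
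$$
(1+D^2)^{-1}=(1+A^*A)^{-1}+(1+AA^*)^{-1}-1,
$$
$$
D(1+D^2)^{-1}=A(1+A^*A)^{-1}+A^*(1+AA^*)^{-1}
$$
are linear combinations of entries of the graph projection. In (c), add to $u_1$ the orthogonal projection of $u_2-u_1$ on $\ker A$. ∎

Fix a smooth function $\omega(x)$ equal to $1$ for $x\le1$ and to $0$ for $x\ge2$, and put $\omega_s(x)=\omega(x/s)$.

## 3. The indicial complex and the bundles $\mathcal E^q$

In this section and the next we fix a chart, with link $Z$, of a $w$-elliptic family. We are given local ideal boundary conditions on the part $x>0$. We assume that their rescalings $\mathcal D_{p,h}$, $h>0$, have been completed by conditions $\mathcal D_{p,0}$ so that **the blow-up has (S) and (N)**.

**Lemma 3.1.** *There are a local ideal boundary condition $\mathcal C_p$ for $A_p^\wedge$ on $(0,\infty)\times Z$ and a closed graded domain $\mathfrak D_p$ for $P(p)$ such that the inclusions*
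$$
C_c^\infty(\mathbb R^b)\otimes\mathcal C_p\subset\mathcal D_{p,0},\qquad C_c^\infty(0,\infty)\otimes\mathfrak D_p\subset\mathcal C_p
$$
*are dense. The family $\mathcal C_p$ has (S), and the graphs of $P(p)$ are smooth.*

*Proof.* By (S), each element of the graph at $(p,0)$ is a limit of elements of the graphs at $(p,h)$. Also by (S), any limit of graph elements with parameters tending to $(p,0)$ and supports in a fixed compact set belongs to the graph at $(p,0)$. The substitution $(x,y)\mapsto(sx,y'+sy)$ takes $\mathcal D_{(t,y_0),h}$ to $\mathcal D_{(t,y_0+hy'),hs}$. Hence $\mathcal D_{p,0}$ is invariant under translations in $y$ and under dilations.

Let $\mathcal C_p=\{\int u\,dy:u\in\mathcal D_{p,0}\}$. If $g$ is a test function and the test function $\psi$ equals $1$ on a sufficiently large set, then $g\otimes\int u\,dy=g(\psi*u)\in\mathcal D_{p,0}$. Applying this to $e^{-iy\eta}u$ and using Fourier inversion proves the first density statement. Repeating the argument with dilations and the Mellin transform gives $\mathfrak D_p$.

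Finally, tensor with a test function of integral one, apply $\Pi$, and integrate. This produces the operators required in (S) on the cone, and a smooth projection on the graph of $P(p)$. ∎

The construction commutes with adjoints. From now on the coefficients in (1.3) are taken in $\mathfrak D_p$. If $\mathcal D_{p,0}$ is maximal, so is $\mathfrak D_p$.

Let $\mathcal C_{p,\min}$ be the graph closure of $\mathcal C_p$. Let $\mathcal C_{p,\max}$ consist of the $V\in L^2$ that are locally in $\mathcal C_p$ and have $A_p^\wedge V\in L^2$. These subscripts refer only to the vertex. Put
$$
\mathcal E_p=\mathcal C_{p,\max}/\mathcal C_{p,\min}.
$$
The Green pairing of $\mathcal E_p$ with its analogue $\mathcal E_p^*$ for the adjoint is nondegenerate. In the rest of this section $A$ means $A_p^\wedge$, and we often omit $p$.

Let $I(z)=P+z\Lambda$ and $\widehat V(z)=\int x^{-z}V\,dx/x$, so that $\widehat{xAV}=I\widehat V$. With $I^q$ the component in degree $q$, the operator $\mathcal P(z)=\bigoplus_qI^q(z-q)$ is a Hilbert complex with domain $\mathfrak D$. Put
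$$
Q(z)=\mathcal P(z)+\mathcal P(-\bar z)^*=Q(0)+z(\Lambda-\Lambda^*).
$$
It is self-adjoint for imaginary $z$.

By (N) and interior ellipticity, a bounded sequence in $\mathcal D_{p,0}\cap\mathcal D^*_{p,0}$, with $p$ and the supports confined to compact sets, is precompact in $L^2$. Applied to $g(x,y)v_k$, this shows that $Q$ has compact resolvent, so that each $\mathcal P(z)$ is a Fredholm complex. Applied to $g(x,y)x^{i\sigma_k}v_k$, which is weakly null when $|\sigma_k|\to\infty$, it shows that $\|Q(i\sigma)^{-1}\|\to0$ as $|\sigma|\to\infty$, locally uniformly in $p$.

Consequently $Q(z)^{-1}$ is meromorphic. In any vertical strip it exists and is bounded for large $|\operatorname{Im}z|$, locally uniformly in $p$. By Lemma 2.1(b), invertibility of $Q$ is an open condition in $(p,z)$.

Suppose that $\mathcal P(z)F=0$ and $v=Q(z)^{-1}F$. Then $F-\mathcal P(z)v=\mathcal P(-\bar z)^*v$ is annihilated by both summands of $Q(z)$, so it vanishes. Fix $q$, and let $G(z)$ be the component of $Q(z+q)^{-1}$ from degree $q+1$ to degree $q$. We have shown that
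$$
I(z)G(z)F=F\qquad\text{if }F\in\mathfrak D^{q+1}\text{ and }I(z-1)F=0. \tag{3.2}
$$
Call the poles of $Q(z+q)^{-1}$ *exceptional*. A holomorphic $\mathfrak D^{q+1}$-valued function $F$ is *closed* if $I(z-1)F=0$. It is *exact* if $F=I(z)g$ with $g$ holomorphic.

**Lemma 3.3.**

(a) *Near any $z_0$, the bounded complex $(\mathfrak D,\mathcal P(z))$ is holomorphically isomorphic to the sum of a constant exact complex and finitely many complexes $\mathbb C\to\mathbb C$ given by powers of $z-z_0$.*

(b) *The map $\varphi\mapsto\widehat{xA(\omega\varphi)}$ identifies $\mathcal H^q_{z_0}$ with the closed germs at $z_0$ modulo the exact germs. This space is finite-dimensional. The function $\widehat{xA(\omega\varphi)}$ is entire, and is exact near every other point.*

(c) *Let $F$ be closed on an open set containing finitely many exceptional points, and exact near each of them. Then $F=Ig$ with*
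$$
g=GF-I(z+1)m
$$
*holomorphic, where $m$ is $e^{z^2}$ times a rational $\mathfrak D$-valued function with poles at these points.*

*Proof.* Gaussian elimination with respect to the Hodge decomposition at $z_0$ splits off a constant exact complex and leaves a finite-dimensional one; compare [11, Section 5]. The latter is a generically exact complex of free modules over the principal ideal domain of holomorphic germs. The Smith normal form gives (a).

Taking the singular part of $\widehat{\omega\varphi}$ identifies $\mathcal S^q_{z_0}$ with meromorphic germs modulo holomorphic germs. The complex of meromorphic germs is exact by (3.2), so the connecting homomorphism gives (b).

In (c), write $F=Ig_0$ near an exceptional point. Then $GF-g_0$ is a meromorphic cocycle, hence equals $I(z+1)m_0$ with $m_0$ meromorphic. Choose $m$ with the same singular parts as these $m_0$. ∎

A family $V(p)\in\mathcal C_{p,\max}$ is *smooth* if $(V,AV)$ is a smooth $L^2$-valued function of $p$. We work on a small compact box of parameters. Call $V$ *negligible* if there are smooth families $V_L$ such that each $V-V_L$ is supported in a compact subset of $x>0$ and, as $L\to\infty$,
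$$
\sup_p\|AV_L\|\to0,\qquad (V_L,xAV_L)\to0\ \text{ in }L^2\text{ with all }p\text{-derivatives}.
$$
The next lemma handles roots on the line $\operatorname{Re}z=1$, including those with logarithms.

**Lemma 3.4.** *Let $\omega\varphi_p$ be a smooth family with $A\varphi_p=0$ and $\pi_p(x\partial_x)\varphi_p=0$. Suppose that the monic polynomial $\pi_p$ is smooth in $p$ and has its roots in $\operatorname{Re}z\ge1$. Then $\omega\varphi_p$ is negligible.*

*Proof.* Put $(\kappa_rV)(x)=e^{-r}V(e^rx)$, so that $(A\kappa_rV)(x)=(AV)(e^rx)$. With $z_1,\dots,z_d$ the roots of $\pi_p$, define
$$
R(\zeta)=1-\prod_{k=1}^d\Big(1-\frac1L\sum_{j=L}^{2L-1}e^{j(1-z_k)}\zeta^j\Big)=\sum_{j\ge L}r_j(p)\zeta^j.
$$
The entire function $1-R(e^{z-1})$ is divisible by $\pi_p(z)$, so $R(\kappa_1)\varphi_p=\varphi_p$. Hence $V_L=R(\kappa_1)(\omega\varphi_p)$ agrees with $\omega\varphi_p$ near $x=0$.

Each of the $d$ averages has coefficients of $\ell^1$ norm at most $1$ and $\ell^2$ norm at most $L^{-1/2}$. Thus $\|(r_j)\|_{\ell^2}\le2^dL^{-1/2}$. The sections $A\kappa_j(\omega\varphi_p)$ have equal norms and disjoint supports, so $\|AV_L\|=O(L^{-1/2})$.

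Each $r_j$ is entire and symmetric in the roots, hence is entire in the coefficients of $\pi_p$. It is bounded by $2^de^{j/2}$ as long as the roots lie in $\operatorname{Re}z>1/2$. By Cauchy's estimates, every $p$-derivative of $r_j$ is $O(e^{j/2})$, uniformly in $L$. Since $\kappa_j(\omega\varphi_p)$ and $xA\kappa_j(\omega\varphi_p)$ are $O(e^{-j})$ with all $p$-derivatives, the remaining assertion follows. ∎

Fix $p$, and choose cocycles $\varphi_1,\dots,\varphi_k$ representing bases of the spaces $\mathcal H^q_z$ with $\operatorname{Re}z=1$, for all $q$. Let $H$ be the Hilbert space $\{h\in\mathcal C_{\max}:h/x\in L^2\}$. For $c\in L^2(0,\infty)^k$ and $c'\in\mathbb C^k$ put
$$
T(c,c')=\sum_i\Big(c_i'\,\omega\varphi_i+\int_0^\infty c_i(r)\kappa_r(\omega\varphi_i)\,dr\Big).
$$
By Young's inequality $T$ is bounded into the graph space. Set $\mathcal N=H+\operatorname{rg}T$.

**Proposition 3.5.** *We have $\mathcal C_{\min}=\mathcal N+A\mathcal N$, and $\varphi\mapsto\omega\varphi$ induces an isomorphism*
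$$
\bigoplus_{0<\operatorname{Re}z<1}\mathcal H^q_z\cong\mathcal E^q.
$$

*Proof.* Ordinary cutoffs show that $H\subset\mathcal C_{\min}$. Lemma 3.4 gives $\operatorname{rg}T\subset\mathcal C_{\min}$. Hence $\mathcal N+A\mathcal N\subset\mathcal C_{\min}$.

For $u\in\mathcal C^q_{\max}$, the function $\widehat{xA(\omega u)}$ is holomorphic and closed in $\operatorname{Re}z<1$. By Lemma 3.3(a), its classes at points of $0<\operatorname{Re}z<1$ depend continuously on $u$. They vanish on $\mathcal C$, hence on $\mathcal C_{\min}$. By Lemma 3.3(b), the map in the statement is therefore injective. It remains to show that $\mathcal N+A\mathcal N$ and the sections $\omega\varphi$ in the statement together span $\mathcal C_{\max}$.

First let $f\in\mathcal C^{q+1}_{\max}$ with $Af=0$. On $\operatorname{Re}z=1$ put $F(z)=\widehat f(z-1)$, and let $\Psi_i=\widehat{xA(\omega\varphi_i)}$. We claim that
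$$
F=I\widehat h+\sum_i\widehat c_i\Psi_i
$$
with $\widehat h$ and the scalar functions $\widehat c_i$ square integrable on this line. Away from the exceptional points this follows from (3.2). Near one of them use Lemma 3.3(a). The function $F$ has no component along the source of an elementary complex. Its component in the constant exact complex has a square integrable primitive. The basis vector in the target of an elementary complex is a closed holomorphic germ, so it is a constant combination of the $\Psi_i$ plus an exact germ. This proves the claim.

Inverting the Mellin transform gives
$$
f=Ah+\sum_i\int_{\mathbb R}c_i(r)\,A\kappa_r(\omega\varphi_i)\,dr,\qquad h\in xL^2,\quad c_i\in L^2(\mathbb R).
$$
The terms with $r<0$ vanish for $x<1$. Thus there is $v\in\mathcal N$ such that $f-Av$ vanishes for $x<1$. In particular, every cocycle in $\mathcal C_{\max}$ belongs to $\mathcal N+A\mathcal N$.

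Now let $u\in\mathcal C^q_{\max}$, and apply this to $f=Au$. After changing $u$ by an element of $\mathcal N$, we may assume that $u$ has bounded support and that $Au$ vanishes near $x=0$. Then $F=\widehat{xAu}$ is entire, and $F=I\widehat u$ on $\operatorname{Re}z=0$.

At a point $z_0$ of this line, the elementary components of the last equation read $F_j=(z-z_0)^{d_j}\widehat u_j$. As $\widehat u_j$ is square integrable on the line, $F_j$ is divisible by $(z-z_0)^{d_j}$. So $F$ is exact near $z_0$.

Subtracting from $u$ finitely many sections $\omega\varphi$, with $\varphi$ a cocycle in $\mathcal S^q_z$ and $0<\operatorname{Re}z\le1$, we make $F$ exact near every point of the closed strip. The terms with $\operatorname{Re}z=1$ can be taken in $\mathcal N$. Lemma 3.3(c) now gives $F=Ig$, with $g$ holomorphic near the closed strip and uniformly square integrable on its vertical lines. So $g=\widehat h$ with $h\in H$. Finally $u-h$ is a cocycle, and hence lies in $\mathcal N+A\mathcal N$. ∎

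**Corollary 3.6.** *Give $A$ any closed graded domain between $\mathcal C_{\min}$ and $\mathcal C_{\max}$. For each $\delta>0$ there is $\tau>0$ such that*
$$
\|V\|_{L^2(x<\tau)}\le\delta(\|V\|+\|DV\|),\qquad V\in\operatorname{Dom}D.
$$

*Proof.* The domain is a complex, since cocycles lie in $\mathcal C_{\min}$. It suffices to show that a bounded, weakly null sequence $V_k\in\operatorname{Dom}D$ supported in $x\le2$ tends to zero in $L^2$. It does so away from $x=0$, by the precompactness noted above. If $s_k\to0$ slowly enough, then $W_k=\omega_{s_k}V_k$ is bounded in $\operatorname{Dom}D$ and $\|V_k-W_k\|\to0$.

By Proposition 3.5 and the open mapping theorem, $W_k=W_k'+AW_k''$, where $W_k''\in\mathcal C_{\min}$ and both $W_k'$ and $W_k''$ are bounded in $x^\varepsilon L^2$ for some $\varepsilon>0$. Therefore
$$
\|W_k\|^2=\langle W_k,W_k'\rangle+\langle A^*W_k,W_k''\rangle=O(s_k^\varepsilon).\qquad\blacksquare
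$$

**Proposition 3.7.** *Assume constant multiplicity. Then the adjoint also has constant multiplicity, and the graphs of $\mathcal C_{p,\min}$ and $\mathcal C_{p,\max}$ are smooth. In particular each $\mathcal E^q$ is a smooth vector bundle.*

*Locally in $p$ there is a smooth family of bounded surjections from a fixed Hilbert space onto the graph of $\mathcal C_{p,\min}$ which takes the vectors of a dense subspace to negligible families.*

*Proof.* Apply Proposition 3.5 to $x^{-s}Ax^s$ and its adjoint. The Green pairing gives, for every real $s$,
$$
\sum_{s<\operatorname{Re}z<s+1}\dim\mathcal H^q_z(A)=\sum_{s<\operatorname{Re}z<s+1}\dim\mathcal H^{q+1}_{1-\bar z}(A^*).
$$
Comparing $s$ with a slightly smaller value gives equality of the sums over $\operatorname{Re}z=s$. This proves the first assertion.

Fix $p_0$ and a small $\varepsilon>0$. For each $q$, surround the exceptional points of $p_0$ in the closed strip by small disjoint discs. For $p$ near $p_0$, these discs contain all exceptional points in $-\varepsilon\le\operatorname{Re}z\le1+\varepsilon$.

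For one such disc $\Delta$, let $\mathcal P(z+q)$ act on the square integrable holomorphic functions $\Delta\to\mathfrak D_p$. By Lemmas 3.1 and 3.3 this is a smooth family of bounded Fredholm complexes, whose cohomology in degree $q+1$ is $\bigoplus_{z\in\Delta}\mathcal H^q_z(p)$. Each of these dimensions is upper semicontinuous, and their sum is $\nu_\varepsilon$. So each is constant near $p_0$. It follows that the cocycles and coboundaries of degree $q+1$ are smooth subbundles, and that the differential has a smooth right inverse on the coboundaries.

Let $\Delta$ be centered on $\operatorname{Re}z=1$. Choose smooth cocycles $\psi_{i,p}$ giving a basis of its cohomology, and let $\pi_p$ be the characteristic polynomial of multiplication by $z$ on this cohomology. The roots of $\pi_p$ lie in $\operatorname{Re}z\ge1$, because $\nu_0$ is constant and the discs in the open strip already account for it. By the Cayley–Hamilton theorem, $\pi_p\psi_{i,p}=Ig_{i,p}$ with $g_{i,p}$ holomorphic and smooth in $p$. Integrating around the roots, put
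$$
\varphi_{i,p}=\frac1{2\pi i}\oint x^z\frac{g_{i,p}(z)}{\pi_p(z)}\,dz.
$$
These families satisfy the hypotheses of Lemma 3.4. At $p_0$ they can serve as the $\varphi_i$ of Proposition 3.5. Thus $T$ extends to a smooth family $T_p$.

Next we extend the elements of $H$ at $p_0$. Decompose $h\in H$ by a dyadic partition of unity in $x$. Rescale the piece supported near $x=2^j$ to unit size, apply the operator of (S) for $\mathcal C_p$ with $\lambda=1+2^j$, scale back, and sum. The norm on $H$ is equivalent to $\|(1+1/x)h\|+\|Ah\|$, so this gives a smooth family of bounded maps $E_p$ into the graph of $\mathcal C_{p,\min}$. We have $E_{p_0}h=h$, and $E_p$ preserves compactness of the support in $x>0$.

Let $S_p=(E_p,T_p,AE_p,AT_p)$, regarded as a map into the graph of $\mathcal C_{p,\min}$. It is onto at $p_0$. Construct $S'_p$ in the same way for the adjoint, with values in $\{(-A^*v,v):v\in\mathcal C^*_{p,\min}\}$. Restrict both maps to complements of their kernels at $p_0$. For nearby $p$ their ranges are smooth, orthogonal, and of total codimension $\dim\mathcal E_{p_0}$.

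The sum of the two minimal graphs contains these ranges and has codimension $\dim\mathcal E_p=\nu_0(p)=\dim\mathcal E_{p_0}$. So the ranges are the minimal graphs. The maximal graphs are their orthogonal complements. Finally, by Lemma 3.4, $S_p$ takes data with compactly supported $h$ and $c$ to negligible families. ∎

## 4. Traces

We keep the assumptions of Section 3 and add constant multiplicity. Let $\mathcal D_t^+$ consist of the sections $u$ with compact support in the chart that satisfy the given conditions locally in $x>0$ and have $u,A_tu\in L^2$. Let $\mathcal D_t^-$ be the closure in $\mathcal D_t^+$ of the elements vanishing near $x=0$.

Fix $p_0=(t_0,y_0)$ and a small compact box of parameters around it. Put $B_r=\{x\le r,\ |y-y_0|\le r\}$. A *model family* is a family $U(p;x,y)$ such that $(U,A_pU)$ is a smooth $L^2$-valued function of $p$, and the Fourier transform of $U(p)$ in $y$ takes values in $\mathcal C_{p,\max}$ almost everywhere. Its diagonal is
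$$
U^\flat(x,y)=U((t,y);x,y).
$$
All $C^N$ norms below refer to $p$, with values in $L^2$. For $N$ large, Sobolev's inequality in $p$ gives
$$
\big\|\sup_p|U(p)|\big\|\le C\|U\|_{C^N}. \tag{4.1}
$$

**Lemma 4.2.** *For small $r$ and $\lambda\ge1$ there is a linear map $J=J_{t,\lambda}$ from model families supported in $B_r$ to elements of $\mathcal D_t^+$ supported in $B_{Cr}$, such that*
$$
\|(\lambda+1/x)(JU-U^\flat)\|+\|A_tJU-(A_pU)^\flat\|\le C\big\|\big((1+\lambda x)U,\ xA_pU\big)\big\|_{C^N}. \tag{4.3}
$$
*The $t$-derivatives of order $k\ge0$ of $(\lambda JU,A_tJU)$ are bounded by $C_k\|(\lambda U,A_pU)\|_{C^{N+k}}$. The constants are independent of $r$ and $\lambda$. If $U$ vanishes near $x=0$, so does $JU$.*

*Proof.* Take a dyadic Whitney partition of unity of the half-space,
$$
\chi_\alpha(x,y)=\chi_*\big(x/\ell_\alpha,(y-y_\alpha)/\ell_\alpha\big),
$$
where $\chi_*$ has compact support in $x>0$. Put $p_\alpha=(t,y_\alpha)$, $\mu_\alpha=\lambda+1/\ell_\alpha$, and
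$$
\xi_\alpha=\big(\mu_\alpha\chi_\alpha U(p_\alpha),\ A_{p_\alpha}\chi_\alpha U(p_\alpha)\big).
$$
In rescaled variables, $\ell_\alpha\xi_\alpha$ belongs to the graph of the blow-up at $(p_\alpha,0)$, with $\ell_\alpha\mu_\alpha\ge1$ in place of $\lambda$. It is fixed by the operator $\Pi$ of (S) at that parameter.

Apply $\Pi$ at the parameter $(p_\alpha,\ell_\alpha)$ instead, and undo the rescaling. The result comes from a section $u_\alpha$ satisfying the given boundary condition, and
$$
(\mu_\alpha u_\alpha,A_tu_\alpha)=\xi_\alpha+\ell_\alpha K_\alpha\xi_\alpha,
$$
where $K_\alpha$ and its $t$-derivatives are uniformly bounded. Set $JU=\sum u_\alpha$.

The supports have bounded overlap. By (4.1), $\sum\ell_\alpha^2\|\xi_\alpha\|^2$ is bounded by the square of the right side of (4.3). In the terms $\xi_\alpha$ themselves, replace $p_\alpha$ by $(t,y)$. This moves the parameter by $O(\ell_\alpha)$, so the errors satisfy the same bound, with one more $p$-derivative. After the replacement, the commutators with the $\chi_\alpha$ add up to zero, and what remains is $U^\flat$ and $(A_pU)^\flat$. This proves (4.3). The same decomposition can be differentiated in $t$. ∎

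For a smooth graded subbundle $\mathcal B\subset\mathcal E$, let $\mathcal C_{p,\mathcal B}$ be the preimage of $\mathcal B_p$ in $\mathcal C_{p,\max}$.

**Lemma 4.4.** *Let $U$ be a model family whose Fourier transform takes values in $\mathcal C_{p,\mathcal B}$, and let $\chi=g_0(y)\omega_r(x)$ have small support. Then $J(\chi U)$ is a graph-norm limit of finite sums of elements of $\mathcal D_t^-$ and of sections $J(g\otimes V)$, where $g$ is a test function and $V$ is a smooth family in $\mathcal C_{p,\mathcal B}$. In any degree in which $\mathcal B=0$, the section $J(\chi U)$ lies in $\mathcal D_t^-$.*

*Proof.* Truncation to $|\eta|\le R$ converges in the $C^N$ graph norm as $R\to\infty$. So we may assume that the Fourier transform has bounded support.

Add a local frame of $\mathcal B$ to the surjection of Proposition 3.7. The resulting surjection onto the graph of $\mathcal C_{p,\mathcal B}$ has a smooth right inverse. Hence $U$ is the image of a smooth function of $p$ with values in $L^2(|\eta|\le R;\mathfrak H)$, where $\mathfrak H$ is a fixed Hilbert space. Approximate that function in $C^N$ by finite sums of products of a polynomial in $p$, a test function in $\eta$, and a vector from the dense subspace.

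By the continuity of $J$, it remains to show that $J(g\otimes\omega_rV)\in\mathcal D_t^-$ when $V$ is negligible. The section $J(g\otimes\omega_r(V-V_L))$ vanishes near $x=0$. For $U_L=g\otimes\omega_rV_L$, the right side of (4.3) tends to zero, and
$$
\|U_L^\flat\|+\|(A_pU_L)^\flat\|\le C\sup_p\big(\|V_L\|+\|A_p^\wedge V_L\|\big)\to0.
$$
So $JU_L\to0$ in the graph norm. ∎

Let $J'$ be the operator of Lemma 4.2 for the adjoint complex.

**Proposition 4.5.** *For $u\in\mathcal D_t^+$, a test function $g(y)$, and a smooth family $V'$ in $\mathcal C^*_{p,\max}$, the limit*
$$
\langle\gamma u,gV'\rangle=\lim_{s\to0}\big\langle(\partial_x\omega_s)\Lambda u,\ gV'^{\,\flat}\big\rangle
$$
*exists. It defines a distributional section $\gamma u$ of $\mathcal E$ along the edge. The map $\gamma$ is continuous and vanishes on $\mathcal D_t^-$, and $\gamma J(g\otimes V)$ is $g$ times the class of $V$.*

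*Proof.* Let $v$ belong to the space corresponding to $\mathcal D_t^+$ for the adjoint. Then
$$
[u,v]=[\omega_su,v]=\lim_{s\to0}\langle(\partial_x\omega_s)\Lambda u,v\rangle.
$$
This limit is unchanged if $u$ or $v$ is altered by an element of $xL^2$, or if $\Lambda$ is replaced by its value at $x=0$.

We may take $g\otimes V'$ to have small support. By (4.3), the limit in the statement then equals $[u,J'(g\otimes V')]$. By Lemma 4.4 it vanishes if $V'$ takes values in $\mathcal C^*_{p,\min}$. Thus it is a distribution on sections of $\mathcal E^*$, and depends continuously on $u$. For $u=J(g_1\otimes V)$, use (4.3) once more. Dominated convergence gives the value $\int g_1\bar g\,[V(t,y),V'(t,y)]\,dy$. ∎

## 5. Elliptic ideal boundary conditions

The operators $a_j(p)$ preserve $\mathcal C_p$, as one sees by applying $A_p$ to $g\otimes V$. They anticommute with $A_p^\wedge$, so they act on $\mathcal E_p$. Dilations also act on $\mathcal E_p$.

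The following definition and theorem are made together, by induction on the depth. In depth zero there are no charts and hence no conditions. In higher depth, condition (a) and the theorem for the blow-up make Section 3 available, and (b) then makes Section 4 available.

**Definition 5.1.** Local ideal boundary conditions $\mathcal D_t$ for a $w$-elliptic family are *elliptic* if the following hold in each chart.

(a) Their rescalings can be completed at $h=0$ to elliptic conditions for the blow-up.

(b) The resulting indicial cohomology has constant multiplicity.

(c) There is a smooth graded subbundle $\mathcal B\subset\mathcal E$, invariant under dilations and under the $a_j$, such that the elements of $\mathcal D_t$ supported in the chart are the $u\in\mathcal D_t^+$ for which $\gamma u$ is a section of $\mathcal B$.

(d) For $\eta\ne0$, the complex $A_p(\eta)$ is exact on $\mathcal C_{p,\mathcal B}$.

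**Theorem 5.2.** *Elliptic ideal boundary conditions have (S) and (N).*

*Proof.* At a point of a chart with $x>0$, both properties follow from the inductive hypothesis with $h>0$. We now work near a point of the edge, with parameter $p_0$. Regular points are treated in Step 4.

*Step 1: the model graphs.* The graph of $A_p^\wedge$ on $\mathcal C_{p,\mathcal B}$ is smooth. The adjoint domain is given by the annihilator $\mathcal B^\perp\subset\mathcal E^*$. For $\lambda\ge0$ and $\lambda^2+|\eta|^2=1$, write $B=A_p(\eta)$ and consider the maps
$$
(u,v)\mapsto(\lambda u+Bv,\ Bu),\qquad (u,v)\mapsto(-B^*u,\ \lambda u+B^*v)
$$
on pairs in the respective domains. Their ranges are orthogonal. For $\lambda>0$ the ranges are $\{(\lambda u,Bu)\}$ and its orthogonal complement. For $\lambda=0$ they are $\operatorname{rg}B\oplus\operatorname{rg}B$ and $\operatorname{rg}B^*\oplus\operatorname{rg}B^*$, which add up to the whole space by (d).

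By Lemma 2.1(a), the projection on the first range is smooth in $(p,\lambda,\eta)$, including at $\lambda=0$. Dilation in $x$ reduces any $(\lambda,\eta)\ne0$ to this half-sphere. Taking Fourier transforms, we find that the orthogonal projection $\Theta_{p,\lambda}$ on the model graph $\{(\lambda U,A_pU)\}$, with boundary condition $\mathcal B$, is smooth in $p$ uniformly for $\lambda>0$.

*Step 2: comparison with the model.* Let $r$ be small, $|t-t_0|\le r$, and $\lambda\ge1/r$. Choose $\chi=g_0(y)\omega_r(x)$ equal to $1$ on $B_r$, supported in $B_{2r}$, with $|d\chi|\le C/r$. For $\xi\in L^2\oplus L^2$ write $\Theta_{p,\lambda}\xi=(\lambda U(p),A_pU(p))$, and put
$$
F_t\xi=\big(\lambda J(\chi U),\ A_tJ(\chi U)\big).
$$
By Lemma 4.4 and Proposition 4.5, the range of $F_t$ lies in $\Gamma_{t,\lambda}$. The same construction with $1-\Theta_{p,\lambda}$ and $J'$ gives an operator $F'_t$. Its range lies in $\Gamma^*_{t,\lambda}$, because the approximating sections in Lemma 4.4 have zero Green pairing with $\mathcal D_t$.

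By Lemma 4.2, $F_t$ is smooth in $t$, uniformly in $\lambda$. On $B_{2r}$ we have $x\le2r$ and $1+\lambda x\le3r\lambda$. Passing from the diagonal to the fixed parameter $p_0$ also costs $O(r)$. With $\Theta=\Theta_{p_0,\lambda}$, (4.3) therefore gives
$$
F_t=m_\chi\Theta+O(r),\qquad F_t'=m_\chi^*(1-\Theta)+O(r)
$$
in the operator norm.

Let $\xi\in\Gamma_{t,\lambda}$ and $\xi'\in\Gamma^*_{t,\lambda}$ be supported in $B_r$. Then $F_t'^*\xi=0$ and $F_t^*\xi'=0$. Hence
$$
\|(1-\Theta)\xi\|\le Cr\|\xi\|,\qquad\|\Theta\xi'\|\le Cr\|\xi'\|,\qquad\|(1-F_t)\xi\|\le Cr\|\xi\|. \tag{5.3}
$$

*Step 3: property (S).* Choose $\chi_1$ supported in $B_r$ and equal to $1$ near $B_{r/2}$, with $|d\chi_1|\le C/r$. Put $R_t=m_{\chi_1}(1-F_t)$. By (5.3), we can fix $r$ so that $R_t$ maps the elements of $\Gamma_{t,\lambda}$ supported in $B_r$ to elements of the same kind, with norm at most $1/2$. Then
$$
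\Pi_{t,\lambda}=\sum_{k\ge0}R_t^k\,m_{\chi_1}F_t
$$
converges and has range in $\Gamma_{t,\lambda}$. If $\xi\in\Gamma_{t,\lambda}$ is supported in $B_{r/2}$, then $m_{\chi_1}F_t\xi=(1-R_t)\xi$, so $\Pi_{t,\lambda}\xi=\xi$.

The $k$-th term has $C^0$ norm $O(2^{-k})$ as a function of $t$. By Leibniz' rule, its $C^M$ norm is at most $C_M(k+1)^MC_0^k$, with $C_0$ independent of $M$. The interpolation inequality between $C^0$ and $C^M$ bounds its $C^j$ norm by
$$
C_{j,M}(k+1)^j\big(2^{-(1-j/M)}C_0^{j/M}\big)^k.
$$
This is summable when $M$ is large. So $\Pi_{t,\lambda}$ is smooth, uniformly for $\lambda\ge1/r$. For $1\le\lambda\le1/r$, conjugate $\Pi_{t,1/r}$ by $\operatorname{diag}(\lambda r,1)$.

*Step 4: regular points.* Here (N) is trivial. To prove (S), let $y$ denote all the local coordinates, and let $A_p$ be the principal part of $A_t$ frozen at $p=(t,y)$. Step 1 applies because the symbol sequence is exact. In Step 2 take $JU=U^\flat$. The chain rule gives $\|A_tU^\flat-(A_pU)^\flat\|\le C\|U\|_{C^N}$, and Friedrichs' lemma shows that $U^\flat$ lies in the minimal domain. Steps 2 and 3 then apply unchanged. This also starts the induction.

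*Step 5: property (N) at the edge.* By (d) and homogeneity, $\|V\|\le C|\eta|^{-1}\|D_{p_0}(\eta)V\|$. Use this for large $|\eta|$, and use Corollary 3.6 for bounded $|\eta|$. After a Fourier transform and a dilation we obtain, for each $\delta$, a number $\tau_1\in(0,1)$ such that the model at $p_0$ satisfies
$$
\|U\|_{L^2(x<\tau_1/\lambda)}\le\delta\|U\|_\lambda,\qquad\lambda>0.
$$

Let $u\in\mathcal D_t\cap\mathcal D_t^*$ be supported in $B_r$, and let $\lambda\ge1/r$. By (5.3) and Lemma 2.1(c), there is $U\in\operatorname{Dom}D_{p_0}$ with
$$
\|u-U\|+\lambda^{-1}\|D_tu-D_{p_0}U\|\le Cr\|u\|_\lambda.
$$
For small $r$, the model estimate therefore holds for $u$, with $2\delta$ in place of $\delta$.

Cover the part of $K$ on the edge by finitely many such sets. Use subordinate functions $\chi_j$ with $\sum\chi_j^2\le1$ and with equality near that part. The commutator errors are $O(1/\lambda)$. After renaming $\delta$, we get
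$$
\|u\|_{L^2(x<\tau_1/\lambda)}\le\delta\|u\|_\lambda
$$
for $u$ supported in $K$ and large $\lambda$. Decreasing $\tau_1$ gives this for all $\lambda\ge1$.

For the region $x\ge\tau_1/\lambda$, apply (N) for the blow-up to the rescaled sections $\chi_\alpha u$, with $1+\lambda\ell_\alpha$ in place of $\lambda$. The parameters $(p_\alpha,\ell_\alpha)$ stay in a compact set. So, for some $\tau_2>0$, the norm of $\chi_\alpha u$ on $\{\rho_Z<\tau_2/(1+\lambda\ell_\alpha)\}$ is at most
$$
C\delta\big(\|u\|_{L^2(\operatorname{supp}\chi_\alpha)}+\lambda^{-1}\|D_tu\|_{L^2(\operatorname{supp}\chi_\alpha)}\big).
$$
On $\operatorname{supp}\chi_\alpha$ this set contains $\{x\ge\tau_1/\lambda,\ x\rho_Z<c\tau_1\tau_2/\lambda\}$. Summing the squares proves (N). ∎

## 6. Spectrum, necessity, and uniqueness

*Proof of Theorem 1.9.* Apply Theorem 5.2 with $K=X$. Property (N) is (1.6). Together with interior ellipticity and Rellich's theorem, it shows that the resolvent is compact. Property (S) and Lemma 2.1(b) give the smooth dependence on parameters.

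Let $u_j$ be orthonormal eigensections of $\square_q$ with eigenvalues $\lambda_j^2$. Consider the measure $\mu_\lambda=\sum_{\lambda_j\le\lambda}|u_j|^2$, whose total mass is $N_q(\lambda)$. By (1.6),
$$
\mu_\lambda(\rho<\tau/\lambda)\le4\delta^2N_q(\lambda).
$$
Every $u$ in the span of these eigensections satisfies $\|D^ku\|\le\lambda^k\|u\|$. Interior ellipticity on balls of radius $c\tau/\lambda$ therefore gives $\mu_\lambda\le C_\tau\lambda^n\,d\mathrm{vol}$ on $\{\rho\ge\tau/\lambda\}$. Thus, for each $s>0$,
$$
(1-4\delta^2)N_q(\lambda)\le\mu_\lambda(\rho\ge s)+C_\tau\lambda^n\operatorname{vol}(\rho<s).
$$

On compact subsets of $X^\circ$, the measures $\lambda^{-n}\mu_\lambda$ converge weakly to the density obtained by integrating over the fibers in (1.7). This is the usual local Weyl law: finite propagation speed makes the small-time asymptotics of the heat kernel local, and Karamata's theorem applies. Let $\lambda\to\infty$, then $s\to0$, then $\delta\to0$. This gives the upper bound in (1.7). The lower bound follows from $N_q(\lambda)\ge\mu_\lambda(\rho\ge s)$. ∎

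*Proof of Theorem 1.5.* Give the complex and all its iterated blow-ups their maximal local conditions. Then (c) of Definition 5.1 holds with $\mathcal B=\mathcal E$, and (b) is our hypothesis. If (1) holds, induction on the depth shows that all these conditions are elliptic. Theorem 1.9 gives (2) and the remaining conclusions.

Conversely, assume (2). We prove by induction on the depth that all these families are elliptic. Consider one of them and a chart in which its blow-up is already known to be elliptic. Sections 3 and 4 apply, since they do not use (d) for this chart. We must prove (d).

First let $p$ be an interior parameter. Then $A_t$ is a rescaled piece of the complex on $X$. So (1.6), with $\delta=1/2$, controls the norm on $\{x\rho_Z<c\tau/\lambda\}$ in the coordinates of the chart. The constant $c$ is uniform on compact sets of parameters, including sets that contain non-interior parameters.

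Let $V\in\operatorname{Dom}D_p^\wedge$ have bounded support, and let $g$ be a test function. By Proposition 3.7, $V$ extends to a smooth family in $\mathcal C_{\max}$ and to a smooth family in $\mathcal C^*_{\min}$, both with bounded support. Tensor them with $g$, shrink them unitarily by a factor $h$ toward the point $p$, and apply $J$ and $J'$ with $\lambda=1/h$.

We obtain $u_{1,h}\in\mathcal D_{\max}(A)$ and, by Lemma 4.4, $u_{2,h}\in\mathcal D_{\min}(A^*)$. Put $U=g\otimes V$. By (4.3), after the shrinking is undone,
$$
(u_{1,h},hA_tu_{1,h})\to(U,A_pU),\qquad(u_{2,h},hA_t^*u_{2,h})\to(U,A_p^*U).
$$
Combine the two sections by Lemma 2.1(c) on $X$, apply (1.6), and let $h\to0$. The result is
$$
\|U\|_{L^2(x\rho_Z<c\tau)}\le\tfrac12\big(\|U\|+\|D_pU\|\big).
$$
On the complementary region, interior ellipticity and homogeneity give
$$
\|\nabla_yU\|_{L^2(x\rho_Z\ge c\tau)}\le C\big(\|U\|+\|D_pU\|\big).
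$$
Take $g(y)=\varepsilon^{b/2}g_0(\varepsilon y)e^{iy\eta}$ and let $\varepsilon\to0$. The two estimates yield
$$
\|V\|\le\big(\tfrac12+C/|\eta|\big)\big(\|V\|+\|D_p(\eta)V\|\big).
$$

Sections with bounded support are a core, so $\|D_p(\eta)^{-1}\|\le3$ for $|\eta|\ge4C$. The constant $C$ is uniform on compact sets of parameters, and interior parameters are dense. By Proposition 3.7 and Lemma 2.1(b), the resolvent of $D_p(\eta)$ is norm continuous in $p$. Hence the bound holds for all $p$. By homogeneity $D_p(\eta)$ is invertible for every $\eta\ne0$, which is (d). ∎

*Proof of Theorem 1.8.* By Proposition 3.5, the stated condition means that all the bundles $\mathcal E^q$ vanish.

Suppose they do. We show, by induction over the iterated blow-ups, that every compactly supported element of degree $q$ in the maximal domain is a graph limit of test sections. This is a local assertion. It holds at regular points by Friedrichs' lemma, and in $x>0$ by induction. At the edge, Lemma 4.4 shows that the operator $F_t$ of Section 5 has range, in degree $q$, in the graph of $\mathcal D_t^-$. The operator $R_t$ preserves that graph, so $\Pi_{t,\lambda}$ also has range in it. Thus $\mathcal D_t^+=\mathcal D_t^-$ in degree $q$, and the inductive hypothesis completes the argument.

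If some $\mathcal E^q$ is nonzero, it is nonzero at an interior parameter. Proposition 4.5 then provides an element $J(g\otimes V)$ of $\mathcal D^q_{\max}$ with nonzero trace. The trace is continuous and vanishes on test sections, so this element is not in $\mathcal D^q_{\min}$. ∎

## 7. A complex without Fredholm ideal boundary conditions

*Proof of Theorem 1.10.* The total space of $\mathcal O(2)\to\mathbb P^1$ has coordinates $(\zeta,w)$ and $(\zeta',w')=(1/\zeta,w/\zeta^2)$. Let $M$ be a closed disc bundle in it. Let $L$ be the line bundle whose sections are pairs $(f,f')$ with
$$
f=\zeta^{-2}e^{w/\zeta}f'.
$$
This is Hitchin's exponential line bundle [8], twisted by $\mathcal O(-2)$. Since $d\zeta'\wedge dw'=-\zeta^{-4}d\zeta\wedge dw$, the bundle $K_M\otimes L^*$ has transition function $\zeta^{-2}e^{-w/\zeta}$.

For small $s\in\mathbb C$, let $C_s$ be the compact curve $w=s(\zeta^2-1)$ in the interior of $M$. The local meromorphic sections
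$$
\frac{e^{s\zeta}}{w-s(\zeta^2-1)},\qquad\frac{e^{s\zeta'}}{w'-s(1-\zeta'^2)}
$$
of $L$ differ by a holomorphic section, because $w/\zeta=s\zeta-s\zeta'$ on $C_s$. Applying $\bar\partial$ gives a closed $L$-valued $(0,1)$-current $T_s$ supported on $C_s$. Reversing the signs in the exponents gives a closed $L^*$-valued $(2,1)$-current $T'_s$.

Patch the local meromorphic sections with a partition of unity, cut off near $C_s$, and subtract $\bar\partial$ of the result from $T_s$. This gives a smooth closed form $\alpha_s$ with compact support in the interior of $M$. In the same way $T'_s$ gives a smooth closed form $\beta_s$ with compact support.

For $s\ne s'$, the curves $C_s$ and $C_{s'}$ meet transversally, exactly at $(\zeta,w)=(\pm1,0)$. The products of the currents involved are therefore defined. By Stokes' theorem, $\int\alpha_s\wedge\beta_{s'}=\int T_s\wedge T'_{s'}$, and the latter is a sum of two residues. The Jacobian of the two defining functions is $-2(s-s')\zeta$. With a constant $c\ne0$, we get
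$$
\int_M\alpha_s\wedge\beta_{s'}=c\sum_{\zeta=\pm1}\frac{e^{(s-s')\zeta}}{(s-s')\zeta}=c\int_{-1}^1e^{(s-s')\theta}\,d\theta.
$$

Suppose that $\sum c_j\alpha_{s_j}=\bar\partial u$, with distinct $s_j$ and $u\in L^2$. Pairing with $\beta_{s'}$ gives
$$
\int_{-1}^1\Big(\sum_jc_je^{s_j\theta}\Big)e^{-s'\theta}\,d\theta=0
$$
for $s'$ in an open set, and hence for all $s'$. So $\sum c_je^{s_j\theta}=0$ on $[-1,1]$, and every $c_j$ vanishes.

The forms $\alpha_s$ belong to the minimal domain. They are thus cocycles for every ideal boundary condition, and their classes are linearly independent. ∎
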